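\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\I}{\mathbf{1}}
\DeclareMathOperator{\supp}{supp}
\allowdisplaybreaks

\begin{document}
\title{Noisy Population Recovery: Sharp Conditioning and Sample Complexity Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Noisy population recovery is considered, in which an unknown distribution on $k$ unknown binary strings is to be learned from unlabeled samples, each read through a memoryless channel. For bit flips with correlation $\mu$, the number of samples is known to be polynomial in $k$, but the degree of the polynomial was only known to lie between order $\log(1/\mu)$ and a power of $1/\mu$. This degree is shown to be $2\log_2(1/\mu)+O(\sqrt{\log(2/\mu)})$. More generally, for every binary-input channel it is $\log_2(1/\eta)+O(\sqrt{\log(2/\eta)})$, where $\eta$ is the Le Cam divergence between the two rows of the channel. Thus, to first order at high noise, no population is harder to learn than one supported on a subcube. The proof also yields a reverse Bonami--Beckner inequality for sparse functions with the optimal leading exponent. Its main ingredient is a well-conditioned interpolation formula of degree $\lfloor\log_2k\rfloor$ for $k$ nearby points of the hypercube.
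\end{abstract}

\section{Introduction}

In this paper, we determine how the cost of learning a sparse population of strings grows with the noise through which the population is read. A pool contains $k$ distinct strings of length $n$, in unknown proportions. Each observation is obtained by drawing a string from the pool and passing its symbols through a noisy channel. The observer is not told which string was drawn, and has to recover both the strings and their proportions. This is the \emph{population recovery} problem of \cite{DRWY,WY}.

The reading mechanism is that of DNA storage \cite{SH,WM}. In storage, however, the pool is a codeword, and its designer may keep the strings far apart. Here the pool is arbitrary. Many strings may be so close that no single read can be attributed to its source, and their contributions to the output distribution may almost cancel. The question is how precise such a cancellation can be when only $k$ strings take part in it.

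\subsection{Known Results}

Most of the literature treats the channel which flips each bit with probability $(1-\mu)/2$. Let $T_\mu$ be the corresponding noise operator on $\{0,1\}^n$. Up to factors polynomial in $k$, the dependence of the sample complexity on $k$ and $\mu$ is governed by the condition number
\begin{equation}
\kappa(k,\mu):=\sup_{n}\ \sup_{0<|\supp(\nu)|\le k}\frac{\|\nu\|_1}{\|T_\mu\nu\|_1},\label{eq:kappa}
\end{equation}
where $\nu$ is a real function on $\{0,1\}^n$.

Wigderson and Yehudayoff \cite{WY} obtained a complexity of $k^{O(\log k)}$ for fixed $\mu$. Lovett and Zhang \cite{LZ} proved
\begin{equation}
\kappa(k,\mu)\le k^{O(\log\log k+\log(1/\mu))},\label{eq:LZ}
\end{equation}
and called this a reverse Bonami--Beckner inequality for sparse functions. De, Saks and Tang \cite{DST} gave the first bound that is polynomial in $k$, namely
\begin{equation}
\kappa(k,\mu)\le k^{\tilde O(1/\mu^4)}.\label{eq:DST}
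\end{equation}
In the other direction, the parity function on a subcube shows that $\kappa(k,\mu)\ge\mu^{-\lfloor\log_2k\rfloor}$. To our knowledge, \eqref{eq:LZ} and \eqref{eq:DST} are the best available upper bounds. For fixed $\mu$ and large $k$, they leave an exponential gap in the degree of the polynomial, between $\log(1/\mu)$ and a power of $1/\mu$.

When the support size is unrestricted, the problem is well understood \cite{MS,PSW,DOS}. For the channel which erases each bit with probability $1-\mu$, estimating the masses within $\delta$ then takes $\delta^{-\Theta(1/\mu)}$ samples. Applied to a population of $k$ strings, with $\delta$ of order $1/k$, this again gives a degree that is polynomial in $1/\mu$.

\subsection{Contributions}

Our results are as follows.
\begin{itemize}
\item The degree is logarithmic in $1/\mu$, and we find its leading constant. In particular, $\kappa(k,\mu)=k^{\log_2(1/\mu)+O(\sqrt{\log(2/\mu)})}$ as $k\to\infty$ (Corollary \ref{cor:BB}).
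\item The sample complexity is characterized to the same precision for every binary-input channel, including asymmetric ones, in terms of a single parameter $\eta$ (Corollary \ref{cor:exp}).
\item The optimal order of the degree is attained in polynomial time, provided that a short list of candidate strings or a lower bound on the nonzero masses is given (Theorem \ref{thm:time}).
\end{itemize}

\paragraph*{A related method}
Our method resembles the way Weinberger and Merhav \cite{WM} account for the information in an unlabeled pool. They split the molecules into \emph{far} and \emph{close} ones, at a radius set by the channel. Far molecules are told apart by their typical outputs. Close molecules are charged jointly, through the dependence between two reads of a common input. We use a similar division, and our unit of cost is related to the $\chi^2$ version of that dependence. Their argument treats close molecules in pairs, and they point to larger groups as a possible refinement. In population recovery the large groups are the entire difficulty. We handle them by repeating the close/far division over a sequence of radii. No theorem of \cite{WM} is used in our proofs.

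\paragraph*{What is borrowed and what is new}
A close/far division was introduced to population recovery, earlier than \cite{WM}, by Lovett and Zhang \cite{LZ}. Our treatment of the far strings is their filter, adapted to general channels. Splitting a set of strings on a minority bit is due to \cite{WY} and is also used in \cite{LZ}. The new ingredient is the treatment of the close strings (Theorem \ref{thm:interp}), which couples that splitting with Newton interpolation in the distance from a target string.

\paragraph*{What is not settled}
We do not determine the second-order term of the degree. Also, without one of the two promises above, our estimator is efficient in samples but not in time.

\subsection{Other Related Work}

Population recovery has also been studied under deletions \cite{BCFSS}. The continuous analogue is the learning of Gaussian mixtures, for which the role of separation was identified in \cite{RV} and the role of channel capacity, for random centers, in \cite{RBO}. For coded pools that are read once, the capacity was recently found in \cite{LR}.

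\subsection{Outline}

Sec. \ref{sec:form} sets up the model. Sec. \ref{sec:upper} states the upper bounds and Sec. \ref{sec:lower} the lower bound. Sec. \ref{sec:special} treats flips and erasures, and Sec. \ref{sec:summary} lists open problems. The proofs are in the appendices.

\section{Problem Formulation}\label{sec:form}

\subsection{Notation Conventions}

We write $\log$ for the base-$2$ logarithm and $\ln$ for the natural one. The Hamming weight of $x\in\{0,1\}^n$ is $|x|$, and the Hamming distance is $\rho_{\rm H}$. The restriction of $x$ to a set $T$ of coordinates is $x_T$. A \emph{subcube of codimension $m$} is a set $\{x: x_T=a_T\}$ with $|T|=m$. Throughout, $k\ge2$ is an integer and
\[
D:=\lfloor\log k\rfloor,\qquad d:=D+1 .
\]
The letter $C$ denotes an absolute constant, which may change between statements.

\subsection{Formulation of Population Recovery}

\paragraph*{The channel}
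Let $W$ be a channel from $\{0,1\}$ to a finite alphabet $\mathcal Y$, with distinct rows $W_0,W_1$. Unused output letters are discarded. Define
\begin{equation}
\bar P:=\frac{W_0+W_1}{2},\qquad \psi:=\frac{W_1-W_0}{W_0+W_1},\qquad \eta:=\sum_{y}\bar P(y)\psi^2(y)\in(0,1],\label{eq:eta}
\end{equation}
and let $\Delta:=\sqrt{\log(2/\eta)}\ge1$. The number $\eta$ is the Le Cam divergence between the rows. Two reads of a common uniform bit have joint law $\bar P(y)\bar P(y')(1+\psi(y)\psi(y'))$, so their $\chi^2$-information is $\eta^2$. This is the $\chi^2$ counterpart of the common-input deficit of \cite{WM}. Expectation under $Y\sim W^n(\cdot\mid x)$ is denoted by $\E_x$.

\paragraph*{The estimation problem}
A distribution $\pi$ on $\{0,1\}^n$ is \emph{$k$-sparse} if $|\supp(\pi)|\le k$. A \emph{read} is the output of $W^n$ on an input drawn from $\pi$. The estimator knows $W$ and $k$, and observes $N$ independent reads. The \emph{sample complexity} $N^*(n,k,\epsilon)$ is the least $N$ for which some estimator $\hat\pi$ satisfies $\P[\|\hat\pi-\pi\|_1\le\epsilon]\ge2/3$ for every $k$-sparse $\pi$. Using the $\ell_\infty$ norm instead changes $\epsilon$ by a factor of order at most $k$.

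\paragraph*{The confusion matrix}
For $S\subseteq\{0,1\}^n$, let $Z_S(y):=\sum_{x\in S}W^n(y\mid x)$ and
\begin{equation}
M_S(x,x'):=\sum_{y:Z_S(y)>0}\frac{W^n(y\mid x)W^n(y\mid x')}{Z_S(y)},\qquad x,x'\in S.\label{eq:M}
\end{equation}
This symmetric matrix is the confusion matrix of the decoder which samples from the posterior when $S$ is used as a code.

\section{Upper Bounds}\label{sec:upper}

\subsection{A Bound on the Confusion Matrix}

\begin{thm}\label{thm:main}
For every $n$ and every nonempty $S\subseteq\{0,1\}^n$ with $|S|\le k$,
\begin{equation}
\lambda_{\min}(M_S)\ge\eta^{D}\,k^{-175\Delta}.\label{eq:main}
\end{equation}
\end{thm}

\paragraph*{Interpretation of the bound}
For $S=\{0,1\}$, the eigenvalues of $M_S$ are $1$ and $\eta$. Hence a subcube with $2^D\le k$ points has $\lambda_{\min}(M_S)=\eta^D$. Each doubling of the population can therefore cost a factor of $\eta$. The theorem says that, up to a factor $\eta^{o(1)}$ per doubling as $\eta\to0$, no arrangement of the strings costs more. We have not optimized the constant $175$.

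The theorem rests on the following statement, which involves no channel.

\begin{thm}\label{thm:interp}
Let $L\ge2$. Let $A\subseteq\{0,1\}^n$ satisfy $|A|\le k$, and let $x^\circ\in A$ satisfy $\rho_{\rm H}(x,x^\circ)\le Ld$ for all $x\in A$. Then there are finitely many subcubes $Q_v$, each of codimension at most $D$, and real numbers $\alpha_v$, such that
\begin{equation}
\sum_v\alpha_v\I\{x\in Q_v\}=\I\{x=x^\circ\}\quad\text{for all }x\in A,\qquad \sum_v|\alpha_v|\le k^{30\sqrt{\log L}}.\label{eq:interp}
\end{equation}
\end{thm}

\paragraph*{Comparison to previous proof techniques}
The filter of \cite{LZ} disposes of all strings farther than $r=Ld$ from the target, with $L$ polynomial in $1/\eta$. What remains is to isolate the target among the close strings by a polynomial. Each unit of its degree costs a factor of order $1/\eta$ in variance, and its coefficients must be small. The polynomial of \cite{LZ} has degree $\log k$ and coefficients of size $k^{O(\log r)}$, which is the source of the $\log\log k$ in \eqref{eq:LZ}. The polynomial of \cite{DST} avoids that term, at the price of a degree larger by a power of $1/\mu$. Theorem \ref{thm:interp} keeps the degree $D$, which cannot be lowered when $A$ is a subcube, and has coefficients that are negligible on the scale of $\eta^{-D}$.

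\paragraph*{Proof outline and main ideas}
Take $x^\circ=0$ and write the required indicator as $F(|x|)$ for a smooth function $F$. If $z$ is the coordinatewise majority of $A$, then
\[
F(|x|)=F(|z|)+(|x|-|z|)\,G(|x|),
\]
where $G$ is a divided difference of $F$. The factor $|x|-|z|$ is a signed sum of indicators of minority bits, and each of these retains at most half of $A$. Repeating the step on each part gives a tree of depth at most $D$.

A given string lies on up to $(3r)^m$ paths of length $m$. However, a divided difference of order $m$ carries a factor $1/m!$, and this turns $r^D$ into $(O(L))^D$. That already gives the correct order of the degree.

To obtain the leading constant, we divide the distances into bands of ratio $w$. Once a branch has lost all its strings in the lower bands, the function is cut off below the current band, and subsequent divided differences become correspondingly smaller. Each level of the tree then costs about $w$, and each band costs $k^{O(1)}$. The choice $\log w=\sqrt{\log L}$ balances the two.

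\subsection{Bounds on Samples and Running Time}

\begin{thm}\label{thm:samples}
For all $n\ge1$ and $\epsilon\in(0,1)$,
\[
N^*(n,k,\epsilon)\le\frac{\log(2n)}{\epsilon^2}\,\eta^{-(D+1)}\,k^{C\Delta}.
\]
\end{thm}

No assumption is made here on the strings or on their masses.

\begin{thm}\label{thm:time}
Fix the alphabet $\mathcal Y$, and let $\pi$ be $k$-sparse. A randomized algorithm attains $\|\hat\pi-\pi\|_1\le\epsilon$, with probability at least $2/3$, using at most
\begin{enumerate}
\item $\mathrm{poly}(n,1/\epsilon)\cdot k^{C\log(2/\eta)}$ reads and arithmetic operations, if it is given a set of at most $2k$ strings that contains $\supp(\pi)$;
\item $\mathrm{poly}(n,1/\epsilon,1/p)\cdot k^{C\log(2/\eta)}$ reads and arithmetic operations, if it is given only a number $p>0$ such that all nonzero masses are at least $p$.
\end{enumerate}
\end{thm}

\paragraph*{Choice of estimator}
The polynomial of Theorem \ref{thm:interp} serves only to certify \eqref{eq:main}. The algorithm never constructs it. It averages the posterior vectors of the reads and multiplies the result by an estimate of $M_S^{-1}$.

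\section{A Lower Bound}\label{sec:lower}

The lower bound is the standard parity example, written for a general channel.

\begin{prop}\label{prop:lower}
If $n\ge D$ and $0<\epsilon\le1/2$, then $N^*(n,k,\epsilon)\ge\eta^{-D}/(72\epsilon^2)$.
\end{prop}

For $\epsilon\le1/4$, the two populations used in the proof have a known support and masses of at least $1/(2k)$. The bound therefore applies under either promise of Theorem \ref{thm:time} as well.

\begin{cor}\label{cor:exp}
Fix $W$ and $\epsilon\in(0,1/2]$, and let $D\le n\le2^k$. Then
\[
\log\frac1\eta\le\liminf_{k\to\infty}\frac{\log N^*(n,k,\epsilon)}{\log k}\le\limsup_{k\to\infty}\frac{\log N^*(n,k,\epsilon)}{\log k}\le\log\frac1\eta+C\sqrt{\log\frac2\eta}.
\]
\end{cor}

\begin{IEEEproof}
Combine Theorem \ref{thm:samples} with Proposition \ref{prop:lower}, and use $D/\log k\to1$ and $\log(2n)\le k+1$.
\end{IEEEproof}

\section{Flip and Erasure Channels}\label{sec:special}

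Evaluating \eqref{eq:eta} gives the following leading terms, as $\mu\to0$, for the degree in Corollary \ref{cor:exp}.
\begin{center}
\begin{tabular}{l|c|c}
Channel & $\eta$ & Leading term\\\hline
Each bit flipped with probability $(1-\mu)/2$ & $\mu^2$ & $2\log(1/\mu)$\\
Each bit erased with probability $1-\mu$ & $\mu$ & $\log(1/\mu)$\\
Each $1$ turned into $0$ with probability $1-\mu$ & $\mu/(2-\mu)$ & $\log(1/\mu)$
\end{tabular}
\end{center}
For flips, the proof also determines the condition number \eqref{eq:kappa}.

\begin{cor}\label{cor:BB}
For all $k\ge2$ and $\mu\in(0,1]$,
\[
\mu^{-D}\le\kappa(k,\mu)\le\mu^{-D}\,k^{87\sqrt{\log(2/\mu^2)}}.
\]
\end{cor}

This removes the $\log\log k$ from \eqref{eq:LZ}, and replaces the power of $1/\mu$ in \eqref{eq:DST} by a logarithm with the optimal constant.

\section{Summary and Open Problems}\label{sec:summary}

At high noise, learning $k$ strings through a binary-input channel takes $k^{(1+o(1))\log(1/\eta)}$ reads in the worst case. Far strings are filtered out at little cost, and close strings cost one factor of $1/\eta$ for each halving of their number. Three questions remain.
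\begin{enumerate}
\item The second-order term: We do not know whether $\sqrt{\log(2/\eta)}$ can be replaced by a constant in Corollary \ref{cor:exp}.
\item Very light strings: Theorem \ref{thm:samples} allows arbitrarily small masses, whereas the running time in Theorem \ref{thm:time} depends on them when no list is given. It would be of interest to remove this dependence while keeping a logarithmic degree.
\item Larger alphabets: With more than two input letters, several rows of $W$ can nearly cancel within a single coordinate. The parameter that should replace $\eta$ remains to be identified.
\end{enumerate}

\appendices

\section{Proof of Theorem \ref{thm:interp}}

Adding $x^\circ$ modulo $2$ to all strings preserves distances and codimensions. We may therefore assume that $x^\circ=0$.

\subsection{Preliminaries: Divided Differences and Cutoffs}

For $a>0$ and a function $F$ on $[0,\infty)$ with $\ell$ continuous derivatives, let
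\[
\|F\|_{a,\ell}:=\max_{0\le m\le\ell}\ \sup_{u\ge0}\ \frac{|F^{(m)}(u)|}{m!}\left(\frac{a+u}{4}\right)^m .
\]
For $\ell\ge1$ and $c\ge0$, the divided difference of $F$ at $c$ is
\[
(\partial_cF)(u):=\int_0^1F'(c+t(u-c))\,dt .
\]
It has $\ell-1$ continuous derivatives, and for all $u\ge0$,
\begin{equation}
F(u)=F(c)+(u-c)(\partial_cF)(u).\label{eq:newton}
\end{equation}

\begin{lem}\label{lem:div}
Let $G=\partial_cF$ and $K=\|F\|_{a,\ell}$. For $0\le m\le\ell-1$ and $u\ge0$,
\begin{equation}
\frac{|G^{(m)}(u)|}{m!}\left(\frac{a+u}{4}\right)^m\le\frac{20K}{a+u+c}.\label{eq:div}
\end{equation}
In particular, $\|G\|_{a,\ell-1}\le20K/(a+c)$.
\end{lem}

\begin{IEEEproof}
Put $\rho:=(a+u)/4$ and $\delta:=|u-c|$, and note that $a+u+c\le8\rho+\delta$. Differentiating under the integral gives
\begin{equation}
G^{(m)}(u)=\int_0^1t^mF^{(m+1)}(c+t(u-c))\,dt.\label{eq:Gm}
\end{equation}

Suppose first that $\delta\ge2\rho$. By \eqref{eq:Gm} and Taylor's formula with integral remainder,
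\[
\frac{G^{(m)}(u)}{m!}=\frac{1}{(c-u)^{m+1}}\left[F(c)-\sum_{i=0}^m\frac{F^{(i)}(u)}{i!}(c-u)^i\right].
\]
The left side of \eqref{eq:div} is thus at most
\[
\frac K\delta\left[\left(\frac\rho\delta\right)^m+\sum_{i=0}^m\left(\frac\rho\delta\right)^{m-i}\right]\le\frac{3K}{\delta}.
\]
This suffices because $a+u+c\le5\delta$.

Suppose next that $\delta<2\rho$. Then
\[
a+c+t(u-c)\ge a+u-(1-t)\delta\ge(a+u)\frac{1+t}{2}.
\]
By \eqref{eq:Gm}, the left side of \eqref{eq:div} is at most
\[
\frac K\rho(m+1)\int_0^1t^m\left(\frac2{1+t}\right)^{m+1}dt\le\frac K\rho(m+1)\int_0^12s^m\,ds=\frac{2K}\rho,
\]
where we substituted $s=2t/(1+t)$. This suffices because $a+u+c\le10\rho$.
\end{IEEEproof}

We use the classical cutoffs obtained by convolving boxes \cite[Sec. 1.3]{Hor}. For $b>0$, let $U_1,\dots,U_d$ be independent and uniform on $[0,b/(2d)]$, and let
\[
\chi_b(u):=\P[b/2+U_1+\dots+U_d\le u].
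\]
Then $\chi_b=0$ on $[0,b/2]$ and $\chi_b=1$ on $[b,\infty)$, and $\chi_b$ has $D$ continuous derivatives. Each differentiation replaces one box by two point masses of total variation $4d/b$. Hence
\begin{equation}
|\chi_b^{(m)}|\le(4d/b)^m,\qquad 0\le m\le D.\label{eq:chi}
\end{equation}

\begin{lem}\label{lem:cut}
In the setting of Lemma \ref{lem:div}, if $\ell\le D$, then for every $b>0$,
\[
\|\chi_bG\|_{b,\ell-1}\le23^d\cdot\frac{20K}{b+c}.
\]
\end{lem}

\begin{IEEEproof}
Only $u\ge b/2$ matters. There $b+u\le3(a+u)$ and $a+u+c\ge(b+c)/2$, so \eqref{eq:div} gives
\[
\frac{|G^{(m)}(u)|}{m!}\left(\frac{b+u}4\right)^m\le2\cdot3^D\cdot\frac{20K}{b+c}.
\]
The derivatives of $\chi_b$ vanish for $u>b$, so \eqref{eq:chi} gives
\[
\frac{|\chi_b^{(i)}(u)|}{i!}\left(\frac{b+u}4\right)^i\le\frac{(2d)^i}{i!}.
\]
By Leibniz's rule, the norm is at most $2\cdot3^De^{2d}\cdot20K/(b+c)$. Finally, $2\cdot3^De^{2d}\le(3e^2)^d\le23^d$.
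\end{IEEEproof}

\begin{lem}\label{lem:root}
There is a function $F_\circ$ with $F_\circ(0)=1$, with $F_\circ(j)=0$ for all integers $j\ge1$, and with $\|F_\circ\|_{d,D}\le e^{4d}$.
\end{lem}

\begin{IEEEproof}
Let $F_\circ(u):=(1-\chi_d(u))\int_0^1\cos(\pi tu)\,dt$. The integral equals $1$ at $u=0$ and vanishes at the positive integers, and its $m$th derivative is at most $\pi^m$ in absolute value. By \eqref{eq:chi} and Leibniz's rule, $|F_\circ^{(m)}|\le(\pi+4)^m\le8^m$. Since $F_\circ$ vanishes for $u\ge d$, its norm is at most $\max_m(4d)^m/m!\le e^{4d}$.
\end{IEEEproof}

\subsection{The Majority Tree}

We build a rooted tree. Each node $v$ carries a subcube $Q_v$ for which $A_v:=A\cap Q_v$ is nonempty. The root carries $\{0,1\}^n$.

Given $v$, let $z_v$ be a coordinatewise majority of $A_v$, with ties broken arbitrarily, and let $c_v:=|z_v|$. For each coordinate $j$ at which some string of $A_v$ differs from $z_v$, create a child $v'$ with
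\[
Q_{v'}:=\{x\in Q_v:x_j\ne z_{v,j}\},\qquad s_{v'}:=1-2z_{v,j}.
\]
We write $v\to v'$ for this relation. The tree has the following properties.
\begin{itemize}
\item If $v\to v'$ then $|A_{v'}|\le|A_v|/2$. So the depth is at most $D$, and every $Q_v$ has codimension at most $D$.
\item If $v$ is a leaf then $A_v=\{z_v\}$.
\item A string $x\in A_v$ belongs to exactly $\rho_{\rm H}(x,z_v)\le|x|+c_v$ children of $v$, and
\begin{equation}
|x|-c_v=\sum_{v':v\to v'}s_{v'}\I\{x\in A_{v'}\}.\label{eq:linear}
\end{equation}
\end{itemize}

\paragraph*{Bands}
Let $\tau:=\sqrt{\log L}\ge1$, $w:=2^\tau$ and $B:=\lfloor\tau\rfloor$. For $b\ge0$, let $a_b:=dw^b$. The \emph{band} $\beta(x)$ of $x\in A$ is the largest $b\ge0$ with $a_b\le|x|$, and is $0$ if there is no such $b$. Since $|x|\le Ld=dw^\tau$,
\begin{equation}
0\le\beta(x)\le B,\qquad|x|\le wa_{\beta(x)},\qquad|x|\ge a_{\beta(x)}\ \text{ if }\beta(x)\ge1.\label{eq:band}
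\end{equation}
The band of a node is $\beta(v):=\min_{x\in A_v}\beta(x)$. It is $0$ at the root, and it does not decrease along any path from the root.

\subsection{The Interpolation Formula}

Assign the function $F_\circ$ to the root. For $v\to v'$, let
\[
F_{v'}:=\begin{cases}s_{v'}\,\partial_{c_v}F_v,&\beta(v')=\beta(v),\\ s_{v'}\,\chi_{a_{\beta(v')}}\,\partial_{c_v}F_v,&\beta(v')>\beta(v).\end{cases}
\]
A node at depth $m$ receives a function with $D-m$ continuous derivatives, so this is well defined. Set $\alpha_v:=F_v(c_v)$.

In the second case, \eqref{eq:band} shows that the cutoff equals $1$ at the weight of every string in $A_{v'}$. So in both cases $F_{v'}(|x|)=s_{v'}(\partial_{c_v}F_v)(|x|)$ for $x\in A_{v'}$. With \eqref{eq:newton} and \eqref{eq:linear}, this gives
\[
F_v(|x|)=\alpha_v+\sum_{v':v\to v'}\I\{x\in A_{v'}\}F_{v'}(|x|),\qquad x\in A_v.
\]
The same identity holds at a leaf, because there $|x|=c_v$. Unrolling it from the root yields
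\[
\I\{x=0\}=F_\circ(|x|)=\sum_v\alpha_v\I\{x\in Q_v\},\qquad x\in A,
\]
which is the first claim in \eqref{eq:interp}.

\subsection{The Size of the Coefficients}

For a node $v$ at depth $m$, let $K_v:=\|F_v\|_{a_{\beta(v)},D-m}$, so that $|\alpha_v|\le K_v$. Lemmas \ref{lem:div} and \ref{lem:cut} give, for $v\to v'$,
\[
K_{v'}\le\frac{20K_v}{a_{\beta(v')}+c_v}\cdot\begin{cases}1,&\beta(v')=\beta(v),\\23^d,&\beta(v')>\beta(v).\end{cases}
\]
Give the edge $v\to v'$ the weight $1/(a_{\beta(v')}+c_v)$. Let $\omega(v)$ be the product of the weights on the path from the root to $v$. The band increases at most $B$ times on this path, so Lemma \ref{lem:root} gives
\begin{equation}
|\alpha_v|\le e^{4d}\,20^D\,23^{dB}\,\omega(v).\label{eq:alpha}
\end{equation}

It remains to sum $\omega$ over the tree. A \emph{selection} is a choice of one string $y_b\in A$ of band $b$ for each band $b$ that contains a string. There are at most $k^{B+1}$ selections. A node $v$ is \emph{compatible} with a selection if $y_{\beta(v'')}\in A_{v''}$ for every node $v''$ on the path from the root to $v$, endpoints included.

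Every node is compatible with some selection. Indeed, for each band $b$ that occurs on its path, take the deepest node of band $b$ on the path, and let $y_b$ be a string of band $b$ in that node. This string belongs to all earlier nodes of the path too. The other bands are filled arbitrarily.

Now fix a selection and a node $v$. A compatible child of band $b$ contains $y_b$. By \eqref{eq:band}, the number of children that contain $y_b$ is at most
\[
|y_b|+c_v\le w(a_b+c_v).
\]
So the edges from $v$ to its compatible children of band $b$ have total weight at most $w$. Summing over the bands gives at most $(B+1)w$. Consequently, the compatible nodes at depth $m$ have total $\omega$ at most $((B+1)w)^m$. Summing over depths and selections,
\[
\sum_v\omega(v)\le2k^{B+1}((B+1)w)^D.
\]
Together with \eqref{eq:alpha},
\[
\sum_v|\alpha_v|\le2e^{4d}\,23^{dB}\,k^{B+1}\,(20(B+1)w)^D.
\]
We have $d\le2D$, $1\le D\le\log k$ and $\log(B+1)\le B\le\tau$. The logarithm of the right side is therefore at most $(17.9+12.1\tau)\log k\le30\tau\log k$. This proves Theorem \ref{thm:interp}.\hfill$\blacksquare$

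\section{Proofs of Theorem \ref{thm:main} and Corollary \ref{cor:BB}}

\subsection{Preliminaries: Estimating a Single Bit}

From \eqref{eq:eta} we have $|\psi|\le1$ and $W_a=\bar P\cdot(1+(2a-1)\psi)$, and also $\sum_y\bar P(y)\psi(y)=0$. Hence, under $W_a$, the mean of $\psi$ is $(2a-1)\eta$ and its second moment is at most $2\eta$. For $a\in\{0,1\}$, let
\[
\xi_a:=\frac12\left(1+\frac{(2a-1)\psi}{\eta}\right).
\]
Then for $a,a'\in\{0,1\}$,
\begin{equation}
\E_{a'}\xi_a=\I\{a=a'\},\qquad\E_{a'}\xi_a^2\le\frac14\left(3+\frac2\eta\right)\le\frac2\eta.\label{eq:xi}
\end{equation}
For the flip channel, $\psi=\pm\mu$ and $\eta=\mu^2$, so that $|\xi_a|\le1/\mu$.

\subsection{A Test Function for One String}

\begin{prop}\label{prop:test}
Let $|S|\le k$ and $x^\circ\in S$, and put $\Lambda:=k^{85\Delta}$. There is a function $g$ on $\mathcal Y^n$ such that
\[
\E_{x^\circ}g\ge\frac34,\qquad|\E_xg|\le\frac1{4k}\quad\text{for }x\in S\setminus\{x^\circ\},\qquad\E_xg^2\le\Lambda^2\left(\frac2\eta\right)^D\quad\text{for }x\in S.
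\]
For the flip channel, also $|g|\le\Lambda\mu^{-D}$.
\end{prop}

\begin{IEEEproof}
Let $L:=256/\eta^3$ and $r:=Ld$. Call $x\in S$ \emph{close} if $\rho_{\rm H}(x,x^\circ)\le r$, and \emph{far} otherwise. Put $s:=\log(1/\eta)$ and
\[
\Lambda_0:=k^{30\sqrt{\log L}}=k^{30\sqrt{8+3s}}\le\Lambda.
\]
We have $\eta^2r/2\ge128\cdot2^s\ln k$, and
\[
3+30\sqrt{8+3s}\le88+16s\le128\cdot2^s.
\]
Since $4k\le k^3$, it follows that
\begin{equation}
\Lambda_0e^{-\eta^2r/2}\le\frac1{4k}.\label{eq:radius}
\end{equation}

\emph{Close strings.} Apply Theorem \ref{thm:interp} to the close strings, and let $f(x):=\sum_v\alpha_v\I\{x\in Q_v\}$. Then $f(x)=\I\{x=x^\circ\}$ for close $x$, and $|f|\le\Lambda_0$ everywhere.

\emph{Far strings.} As in \cite{LZ}, we use the set of outputs that favor $x^\circ$ over every far string:
\[
\mathcal E:=\Big\{y:\sum_{j:x_j\ne x_j^\circ}(2x_j^\circ-1)\psi(y_j)>0\ \text{ for all far }x\in S\Big\}.
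\]
Let $h(x):=W^n(\mathcal E\mid x)$. The sum for a far $x$ has more than $r$ independent terms in $[-1,1]$. Each has mean $\eta$ under the input $x^\circ$, and mean $-\eta$ under the input $x$. By Hoeffding's inequality and a union bound,
\begin{equation}
h(x^\circ)\ge1-ke^{-\eta^2r/2},\qquad h(x)\le e^{-\eta^2r/2}\quad\text{for far }x\in S.\label{eq:filter}
\end{equation}

\emph{Combining the two.} For a subcube $Q=\{x:x_T=a_T\}$, define
\[
g_Q(y):=\Big(\prod_{j\in T}\xi_{a_j}(y_j)\Big)\cdot\P\big[(Y'_T,y_{T^c})\in\mathcal E\big],
\]
where $Y'_T$ is an independent output of the channel on the input $a_T$. The two factors depend on disjoint sets of coordinates. So \eqref{eq:xi} gives
\[
\E_xg_Q=\I\{x_T=a_T\}\,h(a_T,x_{T^c})=\I\{x\in Q\}\,h(x),\qquad\E_xg_Q^2\le(2/\eta)^{|T|}.
\]
Let $g:=\sum_v\alpha_vg_{Q_v}$. Then $\E_xg=f(x)h(x)$, and the first two claims follow from \eqref{eq:radius} and \eqref{eq:filter}. The third follows from Minkowski's inequality and $\sum_v|\alpha_v|\le\Lambda$. For the flip channel, $|g_{Q_v}|\le\mu^{-D}$, which gives the last claim.
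\end{IEEEproof}

\subsection{Completion of the Proofs}

Let $\nu$ be a nonzero real function on $S$, and write $(\nu W)(y):=\sum_{x\in S}\nu(x)W^n(y\mid x)$. Choose $x^\circ$ to maximize $|\nu|$, and let $g$ be as in Proposition \ref{prop:test}. Then
\begin{equation}
\Big|\sum_y(\nu W)(y)g(y)\Big|=\Big|\sum_{x\in S}\nu(x)\E_xg\Big|\ge\left(\frac34-\frac{k}{4k}\right)\|\nu\|_\infty=\frac{\|\nu\|_\infty}2.\label{eq:pair}
\end{equation}

\begin{IEEEproof}[Proof of Theorem \ref{thm:main}]
By \eqref{eq:M}, $\nu^{\mathsf T}M_S\nu=\sum_y(\nu W)^2(y)/Z_S(y)$. Applying the Cauchy--Schwarz inequality in \eqref{eq:pair},
\[
\frac{\|\nu\|_2^2}{4k}\le\frac{\|\nu\|_\infty^2}{4}\le\nu^{\mathsf T}M_S\nu\cdot\sum_{x\in S}\E_xg^2\le\nu^{\mathsf T}M_S\nu\cdot k\Lambda^2\left(\frac2\eta\right)^D.
\]
Since $2^D\le k$, we get $\lambda_{\min}(M_S)\ge\eta^D/(4k^3\Lambda^2)\ge\eta^Dk^{-175\Delta}$.
\end{IEEEproof}

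\begin{IEEEproof}[Proof of Corollary \ref{cor:BB}]
For the flip channel, $\nu W=T_\mu\nu$. By \eqref{eq:pair} and the bound on $|g|$,
\[
\|\nu\|_1\le k\|\nu\|_\infty\le2k\Lambda\mu^{-D}\|T_\mu\nu\|_1,
\]
and $2k\Lambda\le k^{87\Delta}$. For the lower bound, take $n=D$ and $\nu(x)=(-1)^{|x|}$, for which $T_\mu\nu=\mu^D\nu$.
\end{IEEEproof}

\section{Proofs of Theorems \ref{thm:samples} and \ref{thm:time}}

\subsection{Preliminaries: The Posterior Vector}

Let $V:=\eta^{-(D+1)}(2k)^{175\Delta}$. By Theorem \ref{thm:main}, applied with $2k$ in place of $k$, we have $\|M_S^{-1}\|\le V$ in operator norm whenever $|S|\le2k$.

Let $\phi_S(y)\in[0,1]^S$ be the vector with entries $W^n(y\mid x)/Z_S(y)$, set to zero if $Z_S(y)=0$. By \eqref{eq:M}, $\E_x\phi_S$ is the column of $M_S$ indexed by $x\in S$, and
\[
\sum_{x\in S}\E_x[\phi_S\phi_S^{\mathsf T}]=M_S.
\]
Suppose that the input distribution $\pi$ is supported in $S$. Then the statistic $\gamma_{S,x}:=(M_S^{-1}\phi_S)_x$ of a single read satisfies
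\begin{equation}
\E\gamma_{S,x}=\pi(x),\qquad\E\gamma_{S,x}^2\le M_S^{-1}(x,x)\le V.\label{eq:gamma}
\end{equation}

\subsection{Proof of Theorem \ref{thm:samples}}

Consider all triples $(J,S,x)$ in which $J$ is a set of $\min(n,2k)$ coordinates, $S\subseteq\{0,1\}^J$ has at most $2k$ elements, and $x\in S$. Their number $R$ satisfies $\log R=O(k^2\log(2n))$.

Let $\theta:=\epsilon/(4k)$. Split the reads into $q$ groups of size $\lceil4V/\theta^2\rceil$, where $q$ is the least odd integer that is at least $8\ln(3R)$. For each triple, apply $\gamma_{S,x}$ to the coordinates $J$ of the reads, and let $\hat m(J,S,x)$ be the median of the $q$ group averages.

Write $\pi_J$ for the marginal of $\pi$ on $J$. Call a $k$-sparse distribution $\pi'$ \emph{feasible} if
\[
|\hat m(J,S,x)-\pi'_J(x)|\le\theta\quad\text{for every triple with }\supp(\pi'_J)\subseteq S.
\]
The estimator outputs any feasible distribution, if there is one.

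Fix a triple with $\supp(\pi_J)\subseteq S$. By \eqref{eq:gamma} and Chebyshev's inequality, each group average is within $\theta$ of $\pi_J(x)$ with probability at least $3/4$. By Hoeffding's inequality, the median fails to be so with probability at most $e^{-q/8}$. Hence $\pi$ is feasible with probability at least $2/3$.

On that event, let $\hat\pi$ be feasible too. The set $\supp(\pi)\cup\supp(\hat\pi)$ has at most $2k$ strings. It is separated by at most $2k-1$ coordinates, since as long as two strings are not separated, one more coordinate increases the number of distinct restrictions. Take $J$ containing these coordinates, and let $S$ be the restriction of the union to $J$. Both feasibility conditions apply to $(J,S,x)$ for every $x\in S$, so
\[
\|\hat\pi-\pi\|_1=\|\hat\pi_J-\pi_J\|_1\le2k\cdot2\theta=\epsilon.
\]
The number of reads is $O(Vk^4\log(2n)/\epsilon^2)$, which is within the stated bound.\hfill$\blacksquare$

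\subsection{Proof of Theorem \ref{thm:time}}

\emph{Part 1.} Let $S$ be the given set, and let $\theta:=\epsilon/(8kV)$. Let $\bar\phi$ be the average of $\phi_S$ over the reads. Estimate each column of $M_S$ by averaging $\phi_S$ over simulated channel outputs, and call the result $\tilde M$. Each evaluation of $\phi_S$ takes $O(nk)$ operations.

By Hoeffding's inequality, $O(\theta^{-2}\log(k/\delta))$ reads and as many simulations per column ensure the following with probability at least $1-\delta$: all entries of $\bar\phi-M_S\pi$ and of $\tilde M-M_S$ are at most $\theta$ in absolute value. In that case
\[
\|\tilde M-M_S\|\le2k\theta\le\frac1{2V},\qquad\|\tilde M^{-1}\|\le2V,\qquad\|\bar\phi-\tilde M\pi\|_\infty\le2\theta.
\]
So $\hat\pi:=\tilde M^{-1}\bar\phi$ satisfies $\|\hat\pi-\pi\|_1\le2k\cdot2V\cdot2\theta=\epsilon$. Since $V\le k^{C\log(2/\eta)}$, the cost is as claimed.

\emph{Part 2.} We extend prefixes one bit at a time, as in \cite{DRWY,WY}. Suppose that the support of the marginal on the first $i-1$ coordinates is known. Appending one bit gives at most $2k$ candidates, which include the support of the marginal on the first $i$ coordinates.

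Run Part 1 on these coordinates, with accuracy $\min(\epsilon,p/3)$ and with $\delta=1/(3n)$. Keep the candidates whose estimated mass exceeds $p/2$. Every nonzero marginal mass is at least $p$, so this recovers the next support exactly. With probability at least $2/3$ all $n$ stages succeed, and the last one returns the required estimate.\hfill$\blacksquare$

\section{Proof of Proposition \ref{prop:lower}}

On the subcube in which the last $n-D$ bits are zero, let
\[
\pi_\pm(x):=2^{-D}\Big(1\pm2\epsilon\prod_{j\le D}(2x_j-1)\Big).
\]
Both distributions are $k$-sparse, and $\|\pi_+-\pi_-\|_1=4\epsilon$. The last $n-D$ symbols of a read carry no information on the sign. The first $D$ symbols have the law
\[
P_\pm(y)=\Big(\prod_{j\le D}\bar P(y_j)\Big)\Big(1\pm2\epsilon\prod_{j\le D}\psi(y_j)\Big).
\]
Therefore
\[
\sum_y\left(\sqrt{P_+(y)}-\sqrt{P_-(y)}\right)^2\le\sum_y\frac{(P_+(y)-P_-(y))^2}{P_+(y)+P_-(y)}=8\epsilon^2\eta^D.
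\]
An estimator of accuracy $\epsilon$ identifies the sign with probability at least $2/3$ under each hypothesis. So the laws of $N$ reads must be at total variation distance at least $1/3$. The square of this distance is at most the squared Hellinger distance, normalized as above, and the latter is subadditive over independent reads. Hence $1/9\le8N\epsilon^2\eta^D$.\hfill$\blacksquare$

\end{document}
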